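\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\HS}{\mathcal{S}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}

\title{A short proof of the asymptotics of the Horton--Strahler number\\
of Galton--Watson trees with possibly infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a critical Galton--Watson tree conditioned on having $n$ vertices, with
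offspring law attracted to a stable law of index $\alpha$. Khanfir showed that its
Horton--Strahler number is equivalent in probability to
$\frac1\alpha\log_{\alpha/(\alpha-1)}n$ if $\alpha\in(1,2]$, and found the
corresponding equivalent for $\alpha=1$. We derive these theorems from two elementary
inequalities on the occurrences of words in an i.i.d.\ sequence. The inequalities hold
for every critical offspring law, and they give doubly exponential bounds, so that the
conditioning is handled by dividing by its probability. We use no scaling limit, no
local limit theorem, and no information on the height or the largest degree. For
$\alpha=1$, the proof also removes the local regularity assumption on the offspring law.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Horton--Strahler number counts the levels of ramification of a tree. In this
article, trees are finite, rooted and ordered, and $\#t$ is the number of vertices of a
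tree $t$. A \emph{subtree} of $t$ consists of a vertex and \emph{all} its descendants.
It is \emph{proper} if that vertex is not the root of $t$, and \emph{principal} if that
vertex is a child of the root.

\begin{definition}
\label{def:HS}
The \emph{Horton--Strahler number} $\HS(t)$ of a tree $t$ is given by two rules.
\begin{itemize}
\item[$(a)$] If $\#t=1$, then $\HS(t)=0$.
\item[$(b)$] If $\#t>1$, let $m$ be the largest value of $\HS$ on the principal
subtrees of $t$. Then $\HS(t)=m$ if only one of them has value $m$, and $\HS(t)=m+1$ if
several do.
\end{itemize}
\end{definition}

\noindent
Our purpose is to give a short proof of the theorems of Khanfir~\cite{Kh} on the growth
of this number for large critical Galton--Watson trees.

\subsection*{Background}

The number $\HS$ comes from the work of Horton~\cite{Horton} and
Strahler~\cite{Strahler} on river networks, and computer scientists know it as the
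register function; see the surveys \cite{ELS,KZ}. For a uniform binary tree with $n$
leaves, Flajolet, Raoult \& Vuillemin~\cite{FRV} and Kemp~\cite{Kemp} showed that its
mean is $\log_4n+O(1)$, and Devroye \& Kruszewski~\cite{DK} obtained exponential
concentration. Brandenberger, Devroye \& Reddad~\cite{BDR} established the equivalent
$\log_4 n$, in probability, for all critical Galton--Watson trees of size $n$ with
finite offspring variance.

Khanfir~\cite{Kh} then treated all stable domains of attraction. For an index
$\alpha\in(1,2]$, the lower bound in \cite{Kh} compares $\HS$ with the height along a
size-biased spine, and it uses Slack's estimate~\cite{Slack}, the local limit theorem
and Duquesne's scaling limit~\cite{Duq}. The upper bound also needs a decomposition of
the tree into two overlapping parts and an absolute continuity estimate of
Kortchemski~\cite{Kor}. For $\alpha=1$, a different argument compares $\HS$ with the
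largest degree. It rests on the condensation theorems of Kortchemski \&
Richier~\cite{KR} and on estimates of Berger~\cite{Berger}. None of these tools is
needed below.

\subsection*{Framework and main results}

We fix a probability measure $\mu$ on $\bbN=\{0,1,2,\ldots\}$ such that
\begin{equation}
\label{eq:crit}
\sum_{k\in\bbN}k\mu(k)=1\qquad\text{and}\qquad\mu(0)>0,
\end{equation}
and a Galton--Watson tree $\tau$ with offspring law $\mu$. Limits under
$\P(\,\cdot\mid\#\tau=n)$ are taken along the integers $n$ with $\P(\#\tau=n)>0$, so we
need no aperiodicity assumption. As in \cite{Kh}, we write
\[
\varphi(s)=\sum_{k\in\bbN}\mu(k)s^k\qquad\text{and}\qquad
\psi(s)=\varphi(1-s)-(1-s),\qquad s\in[0,1].
\]
All our results follow from a concentration inequality around the integer
\begin{equation}
\label{eq:kn}
k_n=\min\big\{k\in\bbN\,:\,n\,\psi\big(\P(\HS(\tau)\geq k)\big)\leq1\big\}.
\end{equation}

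\begin{theorem}
\label{thm:conc}
Assume only \eqref{eq:crit}. For all integers $n,j\geq1$,
\[
\P\big(|\HS(\tau)-k_n|>j\,;\,\#\tau=n\big)\leq2\exp\big(-2^{j-1}\big).
\]
\end{theorem}

The proof looks at the subtrees that are minimal among those with $\HS\geq k$. A
Galton--Watson tree is minimal in this sense with probability exactly
$p_k=\psi(\P(\HS(\tau)\geq k))$. Two minimal subtrees cannot overlap, and this implies
that the probability of meeting none in $n$ steps of the depth-first exploration is at
most $(1-p_k)^n$. In the other direction, a tree with $\HS\geq k+j$ contains $2^j$ of
them, and meeting so many in $n$ steps has probability at most $(np_k)^{2^j}/(2^j)!$.
Both bounds decay so fast that we can afford to divide them by a very crude lower bound
on $\P(\#\tau=n)$.

\paragraph*{The cases where $\alpha\in(1,2]$}
Here, $p_k$ decays geometrically at an explicit rate, and we recover the main result of
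\cite{Kh}.

\begin{theorem}[{Khanfir~\cite[Theorem 1.3]{Kh}}]
\label{thm:alpha}
Let $\mu$ satisfy \eqref{eq:crit} and be in the domain of attraction of a stable law of
index $\alpha\in(1,2]$. Then, under $\P(\,\cdot\mid\#\tau=n)$,
\[
\frac{\alpha\,\HS(\tau)}{\log_{\frac{\alpha}{\alpha-1}}n}\longrightarrow1
\qquad\text{in probability.}
\]
\end{theorem}

\paragraph*{The $1$-stable cases}
The normalization found in \cite{Kh} involves the functions
\begin{equation}
\label{eq:Ups}
\Lambda(s)=\frac{s\psi'(s)}{s\psi'(s)-\psi(s)}\qquad\text{and}\qquad
\Upsilon(s)=\int_s^1\frac{\dd r}{r\ln\Lambda(r)},\qquad s\in(0,1].
\end{equation}
Let $\xi_1,\xi_2,\ldots$ be independent with law $\mu$, and let
$W_n=\sum_{i=1}^n(\xi_i-1)$. When $\mu$ is attracted to a $1$-stable law, we choose
$a_n\to\infty$ such that
\begin{equation}
\label{eq:bn}
\frac{W_n+b_n}{a_n}\ \text{ has a nondegenerate $1$-stable limit, where }\
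b_n=n\,\E\big[W_1\I{|W_1|>a_n}\big].
\end{equation}

\begin{theorem}
\label{thm:one}
Let $\mu$ satisfy \eqref{eq:crit} and be in the domain of attraction of a $1$-stable
law. Then, both under $\P(\,\cdot\mid\#\tau=n)$ and under
$\P(\,\cdot\mid\#\tau\geq n)$,
\[
\frac{\HS(\tau)}{\Upsilon(1/b_n)}\longrightarrow1\qquad\text{in probability.}
\]
Furthermore, $\Upsilon(1/b_n)\sim\Upsilon(1/n)=o(\ln n)$ and
$\ln\ln n=o(\Upsilon(1/n))$.
\end{theorem}

\noindent
This statement contains Theorems 1.5 and 1.6 of \cite{Kh}. Under
$\P(\,\cdot\mid\#\tau=n)$, it is proved there under the additional hypothesis that
$n^2\mu(n)$ varies slowly. We are not aware of an earlier proof without that
hypothesis.

\paragraph*{Sources of the arguments}
The recursion for $\P(\HS(\tau)\geq k)$ and the way we extract its asymptotics are
taken from \cite{Kh}, and we include the short proofs. This recursion is Newton's
iteration, whose link with $\HS$ is explained in \cite{ELS}. The closest precedent for
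our upper bound is in \cite{BDR}, where trees are read from each position of an i.i.d.\
sequence and four disjoint subtrees with $\HS\geq k$ are extracted from a tree with
$\HS\geq k+2$. Our union bound is the disjointness lemma of Erd\H{o}s \&
Tetali~\cite{ET}. Our lower bound exploits events that are pairwise independent or
incompatible, a structure known from the extremal instances of the local lemma
\cite{Shearer,GJL}. Rare subtrees of conditioned trees are counted, by finer methods,
by Cai \& Devroye~\cite{CD} and Kortchemski \& Vetter~\cite{KV}. Keeping only the
minimal ones is akin to the declumping used in \cite{KV}.

\subsection*{Organisation of the paper}

Section~\ref{sec:tools} presents the coding of trees by words, the classical facts on
regular variation that we cite, and a rough estimate of the law of $\#\tau$.
Section~\ref{sec:dist} is the core of the article and proves Theorem~\ref{thm:conc}.
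Theorems~\ref{thm:alpha} and~\ref{thm:one} are deduced in Sections~\ref{sec:alpha}
and~\ref{sec:one} respectively. Section~\ref{sec:open} contains two closing comments.

\section{Framework and tools}
\label{sec:tools}

Assumption \eqref{eq:crit} is in force from now on. It implies that
$\mu([2,\infty))>0$, so $\psi''(s)=\varphi''(1-s)$ is positive and nonincreasing on
$(0,1)$. Moreover, $\psi(0)=\psi'(0)=0$. Hence $\psi$ is increasing and strictly
convex, while $\psi'$ is increasing and concave. Since $\psi(s)=\int_0^s\psi'(r)\,\dd r$,
we get
\begin{equation}
\label{eq:convex}
\tfrac12s\psi'(s)\leq\psi(s)<s\psi'(s),\qquad\text{that is,}\qquad
2\leq\Lambda(s)<\infty,\qquad s\in(0,1].
\end{equation}

\subsection{Galton--Watson trees}
\label{sec:GW}

The \emph{word} $w(t)$ of a tree $t$ lists the numbers of children of its vertices in
depth-first order. The map $w$ is a bijection from the set of trees onto the set of
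words $(d_1,\ldots,d_m)$ over $\bbN$ whose partial sums $\sum_{i\leq j}(d_i-1)$ first
reach $-1$ at $j=m$. If $w(t)=(d_1,\ldots,d_m)$, then $\P(\tau=t)=\prod_i\mu(d_i)$. See
\cite[Section~1]{LG} for these standard facts.

Let $\xi_1,\xi_2,\ldots$ be independent with law $\mu$. The steps $\xi_i-1$ are
centered, nonconstant and at least $-1$. Thus, almost surely, for each $i\geq1$ there
is exactly one tree $\tau_i$ whose word is a prefix of $(\xi_i,\xi_{i+1},\ldots)$. This
word occupies the positions $I_i=\{i,\ldots,i+\#\tau_i-1\}$. For every tree $t$,
\begin{equation}
\label{eq:word}
\{\tau_i=t\}=\big\{(\xi_i,\ldots,\xi_{i+\#t-1})=w(t)\big\}.
\end{equation}
So each $\tau_i$ is distributed as $\tau$, and we take $\tau=\tau_1$. The vertices of a
subtree are consecutive in depth-first order. Therefore,
\begin{equation}
\label{eq:sub}
\text{the subtrees of $\tau_i$ are the $\tau_h$ for $h\in I_i$, and the vertices of
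$\tau_h$ occupy $I_h\subset I_i$.}
\end{equation}

\subsection{Regular variation}
\label{sec:RV}

A positive measurable function $f$ \emph{varies regularly with index} $\rho$ at $0^+$
(or at $\infty$) if $f(cs)/f(s)\to c^\rho$ for all $c>0$. It \emph{varies slowly} if
$\rho=0$. Apart from the coding above, the following textbook results are all that we
cite.

\begin{proposition}
\label{prop:RV}
Let $\ell$ vary slowly at $0^+$, let $\rho\in\mathbb R$, and set $f(s)=s^\rho\ell(s)$.
\begin{itemize}
\item[$(i)$] For each $\varepsilon>0$, we have
$|\ln\ell(r)-\ln\ell(s)|\leq\varepsilon+\varepsilon\ln(s/r)$ whenever $0<r\leq s$ and
$s$ is small enough. In particular, $\ln f(s)=(\rho+o(1))\ln s$, and $f(r)\sim f(s)$
when $r\sim s\to0^+$.
\item[$(ii)$] If $\rho>0$ and $f$ is continuous and increasing, then its inverse varies
regularly with index $1/\rho$ at $0^+$.
\item[$(iii)$] Let $\rho\geq0$, and let $c_n\geq0$ be such that
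$Q(s)=\sum_{n\geq0}c_n(1-s)^n$ is finite on $(0,1]$. Then $Q(s)\sim s^{-\rho}\ell(s)$
at $0^+$ if and only if $c_0+\cdots+c_n\sim n^\rho\ell(1/n)/\Gamma(\rho+1)$. If
$\rho=1$ and $(c_n)$ is monotone, this is also equivalent to $c_n\sim\ell(1/n)$.
\item[$(iv)$] A nondegenerate law $\nu$ on $\bbN$ is in the domain of attraction of a
stable law of index $\beta\in(0,2]$ if and only if $\sum_{k\leq x}k^2\nu(k)$ varies
regularly with index $2-\beta$ at $\infty$. For $\beta<2$, this holds if and only if
$\nu([x,\infty))$ varies regularly with index $-\beta$ at $\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
The first two points are Theorems 1.5.6 and 1.5.12 of \cite{BGT}. The last two are in
\cite{Feller}: see Theorem~5 of Section XIII.5, and Theorem~2 of Section XVII.5 with
its corollaries.
\end{proof}

If $\nu([2,\infty))>0$, one may replace $k^2$ with $k(k-1)$ in $(iv)$. Indeed, the two
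sums have positive limits if the variance is finite, and they are equivalent otherwise.
Let $F$ be the generating function of such a law $\nu$. By $(iii)$,
\begin{equation}
\label{eq:DA}
\text{the conditions in $(iv)$ hold}\iff
F''(1-s)\text{ varies regularly with index $\beta-2$ at $0^+$.}
\end{equation}

\begin{lemma}
\label{lem:psi}
Let $\mu$ be attracted to a stable law of index $\alpha\in[1,2]$. At $0^+$, the
functions $\psi''$, $\psi'$, $\psi$ and $\Lambda$ vary regularly with respective
indices $\alpha-2$, $\alpha-1$, $\alpha$ and $0$, and $1/\Lambda(s)\to1-1/\alpha$.
\end{lemma}

\begin{proof}
The claim on $\psi''$ is \eqref{eq:DA}. By l'H\^opital's rule, if $f$ is continuous,
integrable and regularly varying at $0^+$, then $\int_0^sf$ varies regularly with an
index larger by one. This gives the indices of $\psi'$ and $\psi$. It also shows that
$s\psi'(s)-\psi(s)=\int_0^sr\psi''(r)\,\dd r$ has index $\alpha$, so $\Lambda$ has
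index $0$. Finally, as $\psi'$ is increasing, dominated convergence gives
\[
1-\frac1{\Lambda(s)}=\frac{\psi(s)}{s\psi'(s)}
=\int_0^1\frac{\psi'(sx)}{\psi'(s)}\,\dd x\longrightarrow
\int_0^1x^{\alpha-1}\,\dd x=\frac1\alpha.\qedhere
\]
\end{proof}

\subsection{A rough estimate for the size}
\label{sec:size}

For $\alpha>1$, the cycle lemma and Gnedenko's local limit theorem give the classical
estimate $\P(\#\tau=n)=n^{-1-1/\alpha+o(1)}$. A reader who accepts it may skip this
section for Theorem~\ref{thm:alpha}. A much weaker bound is enough for us, and it has a
direct proof that also covers $\alpha=1$. Point $(i)$ below is known; see
\cite[Proposition~12]{KR} for $\alpha=1$.

\begin{lemma}
\label{lem:size}
Let $\mu$ be attracted to a stable law of index $\alpha\in[1,2]$.
\begin{itemize}
\item[$(i)$] The tail $\P(\#\tau\geq x)$ varies regularly with index $-1/\alpha$ at
$\infty$.
\item[$(ii)$] There is $C<\infty$ such that $\P(\#\tau=n)\geq\exp(-C(\ln n)^2)$ for all
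$n\geq2$ with $\P(\#\tau=n)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By the branching property, $F=F(z)=\E[z^{\#\tau}]$ satisfies $F=z\varphi(F)$. Write
$z=1-u$ and $F=1-g$, and let $u\to0^+$, so that $g\to0^+$. The equation becomes
$u=\psi(g)/\varphi(F)\sim\psi(g)$. By Proposition~\ref{prop:RV} $(i)$ and $(ii)$,
$g\sim\psi^{-1}(u)$ varies regularly in $u$ with index $1/\alpha$. Set
$\delta=1-z\varphi'(F)=u+z\psi'(g)$. Since $\psi(g)\leq g\psi'(g)$, we have
$\delta\sim\psi'(g)$. Differentiating $F=z\varphi(F)$ twice gives
\[
\delta F'=\varphi(F)\qquad\text{and}\qquad
\delta F''=2\varphi'(F)F'+z\psi''(g)(F')^2.
\]
Thus $F'\sim1/\psi'(g)\to\infty$. As $\varphi'\leq1$ and $\psi''(g)$ stays away from
$0$, we get $F''\sim\psi''(g)/\psi'(g)^3$. This varies regularly in $u$ with index
$\frac{(\alpha-2)-3(\alpha-1)}{\alpha}=\frac1\alpha-2$. Applying \eqref{eq:DA} to the
law of $\#\tau$, with $\beta=1/\alpha$, proves $(i)$.

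For $(ii)$, let $v_m=\P(\#\tau=m+1)$. Given trees $t$ and $t'$ with $a$ and $b$ edges,
replace the last leaf of $t$ with $t'$. For fixed $a$ and $b$ this operation is
injective, and it yields a tree with $a+b$ edges and probability
$\P(\tau=t)\P(\tau=t')/\mu(0)$. Hence
\[
v_{a+b}\geq v_av_b.
\]
In particular, $M=\{m:v_m>0\}$ is closed under addition, so it contains all large
multiples of its greatest common divisor. By $(i)$, the probability
$\P(m/4\leq\#\tau-1\leq m/2)$ is equivalent to
$(4^{1/\alpha}-2^{1/\alpha})\P(\#\tau\geq m)$, and so it eventually exceeds $m^{-2}$.
Therefore, there is $m_0\geq2$ such that for each $m\in M$ with $m\geq m_0$, some
integer $a\in[m/4,m/2]$ satisfies $v_a\geq m^{-3}$ and $m-a\in M$. Then
$v_m\geq m^{-3}v_{m-a}$ and $m-a\leq3m/4$. After at most $\log_{4/3}m$ such steps, we
reach an element of $M$ smaller than $m_0$. Thus, for all $m\geq1$ in $M$,
\[
v_m\geq m^{-3\log_{4/3}m}\,\min\{v_b:b\in M,\ b<m_0\}.\qedhere
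\]
\end{proof}

\section{Distribution of the Horton--Strahler number}
\label{sec:dist}

Until Corollary~\ref{cor:window}, we make no assumption on $\mu$ besides
\eqref{eq:crit}.

\subsection{Minimal trees}

\begin{definition}
Let $k\in\bbN$. A tree $t$ is \emph{$k$-minimal} if $\HS(t)\geq k$ and $\HS(t')<k$ for
all proper subtrees $t'$ of $t$.
\end{definition}

By Definition~\ref{def:HS}, $\HS(t')\leq\HS(t)$ whenever $t'$ is a subtree of $t$. So
the second condition only needs to be checked on principal subtrees, and a $k$-minimal
tree has $\HS(t)=k$.

\begin{lemma}
\label{lem:many}
Let $k,j\in\bbN$. If $\HS(t)\geq k+j$, then $t$ has $2^j$ disjoint $k$-minimal
subtrees.
\end{lemma}

\begin{proof}
Among the subtrees of $t$ with $\HS\geq k+j$, choose one of least size. It is
$(k+j)$-minimal, which settles the case $j=0$. If $j\geq1$, Definition~\ref{def:HS}
forces two of its principal subtrees to have $\HS=k+j-1$, and we conclude by induction
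on $j$.
\end{proof}

\subsection{Recursive equation}

For $k\in\bbN$, we set
\[
s_k=\P(\HS(\tau)\geq k)\qquad\text{and}\qquad p_k=\P(\tau\text{ is $k$-minimal}).
\]
The second identity below is \cite[Proposition 3.2]{Kh}.

\begin{lemma}
\label{lem:rec}
For all $k\in\bbN$, we have $s_k>0$ and
\[
p_k=\psi(s_k),\qquad s_{k+1}=\frac{s_k}{\Lambda(s_k)},\qquad p_{k+1}\leq\frac{p_k}2.
\]
\end{lemma}

\begin{proof}
The event that some principal subtree of $\tau$ has $\HS\geq k$ has probability
$1-\varphi(1-s_k)$. It is contained in $\{\HS(\tau)\geq k\}$, and the difference of the
two is the event that $\tau$ is $k$-minimal. Hence
$p_k=s_k-1+\varphi(1-s_k)=\psi(s_k)$.

Next, $\HS(\tau)=k$ means either that $\tau$ is $k$-minimal, or that one principal
subtree has $\HS=k$ and all the others have $\HS<k$. Thus
\[
s_k-s_{k+1}=p_k+(s_k-s_{k+1})\varphi'(1-s_k),\qquad\text{i.e.}\qquad
(s_k-s_{k+1})\psi'(s_k)=\psi(s_k).
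\]
Starting from $s_0=1$ and using \eqref{eq:convex}, we obtain by induction that
$s_{k+1}=s_k/\Lambda(s_k)\in(0,s_k/2]$. Finally,
$p_{k+1}\leq\psi(s_k/2)\leq\psi(s_k)/2$ by convexity.
\end{proof}

In particular, \eqref{eq:kn} reads $k_n=\min\{k:np_k\leq1\}$. This integer is finite
and tends to $\infty$, and
\begin{equation}
\label{eq:sandwich}
p_{k_n}\leq1/n<p_{k_n-1}\qquad\text{whenever }k_n\geq1.
\end{equation}

\subsection{Tail estimates of the joint law with the size}

\begin{proposition}
\label{prop:key}
For all $k,j\in\bbN$ and $n\geq1$, writing $m=2^j$, we have
\begin{align}
\label{eq:lower}
\P\big(\HS(\tau)<k\,;\,\#\tau\geq n\big)&\leq(1-p_k)^n,\\
\label{eq:upper}
\P\big(\HS(\tau)\geq k+j\,;\,\#\tau\leq n\big)&\leq(np_k)^m/m!\,.
\end{align}
\end{proposition}

\begin{proof}
We use the trees $\tau_i$ of Section~\ref{sec:GW}. Let $A_i$ be the event that $\tau_i$
is $k$-minimal. For $i\geq0$, let $B_i$ be the event that $A_h$ fails for all
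$h\leq i$, and let $C_i\supset B_i$ be the event that $A_h$ fails for all $h$ such that
$I_h\subset\{1,\ldots,i\}$. By \eqref{eq:word}, $C_i$ says that no block of consecutive
letters of $(\xi_1,\ldots,\xi_i)$ is the word of a $k$-minimal tree. It is thus
independent of $A_{i+1}$, which depends only on $\xi_{i+1},\xi_{i+2},\ldots$

Suppose that $A_{i+1}$ occurs. If $h\leq i$ and $I_h\not\subset\{1,\ldots,i\}$, then
$i+1\in I_h$. By \eqref{eq:sub}, $\tau_{i+1}$ is then a proper subtree of $\tau_h$ with
$\HS\geq k$, so $A_h$ fails. This shows that $B_i\cap A_{i+1}=C_i\cap A_{i+1}$, whence
\[
\P(B_i)-\P(B_{i+1})=\P(B_i\cap A_{i+1})=p_k\,\P(C_i)\geq p_k\,\P(B_i).
\]
Therefore $\P(B_n)\leq(1-p_k)^n$. If $\#\tau\geq n$, then $\tau_1,\ldots,\tau_n$ are
subtrees of $\tau$. If moreover $\HS(\tau)<k$, none of them is $k$-minimal, so $B_n$
occurs. This proves \eqref{eq:lower}.

On the event in \eqref{eq:upper}, Lemma~\ref{lem:many} and \eqref{eq:sub} provide
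positions $1\leq i_1<\cdots<i_m\leq n$ and $k$-minimal trees $t_1,\ldots,t_m$ such that
the intervals $[i_l,i_l+\#t_l)$ are disjoint and $\tau_{i_l}=t_l$ for all $l$. For
fixed positions and trees with disjoint intervals, these $m$ equalities are independent
by \eqref{eq:word}, so they all hold with probability $\prod_l\P(\tau=t_l)$. Summing
over the positions and the trees gives at most $\binom nmp_k^m\leq(np_k)^m/m!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
The event $\{\HS(\tau)<k_n-j\}$ is empty unless $k_n>j$. In that case,
Lemma~\ref{lem:rec} and \eqref{eq:sandwich} give
$np_{k_n-j}\geq2^{j-1}np_{k_n-1}>2^{j-1}$, so \eqref{eq:lower} yields
\[
\P\big(\HS(\tau)<k_n-j\,;\,\#\tau=n\big)\leq\exp(-2^{j-1}).
\]
Now apply \eqref{eq:upper} with $k=k_n$ and $m=2^{j+1}$. As $np_{k_n}\leq1$ and
$m!\geq2^{m-1}\geq e^{m/4}$,
\[
\P\big(\HS(\tau)\geq k_n+j+1\,;\,\#\tau=n\big)\leq1/m!\leq\exp(-2^{j-1}).\qedhere
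\]
\end{proof}

\begin{corollary}
\label{cor:window}
If $\mu$ is attracted to a stable law of index $\alpha\in[1,2]$, then
\[
\P\big(|\HS(\tau)-k_n|>3\ln\ln n\ \big|\ \#\tau=n\big)\longrightarrow0.
\]
\end{corollary}

\begin{proof}
Take $j=\lfloor3\ln\ln n\rfloor$ in Theorem~\ref{thm:conc} and divide by
$\P(\#\tau=n)$. By Lemma~\ref{lem:size} $(ii)$, the result is at most
$2\exp\big(C(\ln n)^2-\frac14(\ln n)^{3\ln2}\big)$. This tends to $0$ because
$3\ln2>2$.
\end{proof}

\section{Asymptotics: the cases where
\texorpdfstring{$\alpha\in(1,2]$}{alpha is in (1,2]}}
\label{sec:alpha}

It only remains to estimate the deterministic sequence $(k_n)$.

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Let $\gamma=\ln\frac{\alpha}{\alpha-1}$. By Lemmas~\ref{lem:rec} and~\ref{lem:psi},
$\ln(s_k/s_{k+1})=\ln\Lambda(s_k)\to\gamma$. Summing gives $-\ln s_k\sim\gamma k$,
which is the tail estimate of \cite[Proposition~1.2]{Kh}. Since $\psi$ varies regularly
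with index $\alpha$, we get $-\ln p_k=-\ln\psi(s_k)\sim\alpha\gamma k$. Then
\eqref{eq:sandwich} shows that
\[
k_n\sim\frac{\ln n}{\alpha\gamma}=\frac1\alpha\log_{\frac{\alpha}{\alpha-1}}n,
\]
and the theorem follows from Corollary~\ref{cor:window}.
\end{proof}

\section{Asymptotics: the \texorpdfstring{$1$}{1}-stable cases}
\label{sec:one}

In this section, $\mu$ is attracted to a $1$-stable law. By Lemma~\ref{lem:psi},
$\psi'$ and $\Lambda$ vary slowly at $0^+$, and $\Lambda(s)\to\infty$. Moreover,
$\Lambda\geq2$ implies that
\begin{equation}
\label{eq:lip}
0\leq\Upsilon(r)-\Upsilon(s)\leq\log_2(s/r),\qquad0<r\leq s\leq1.
\end{equation}

\subsection{The normalizing sequence}

The first two estimates of the next lemma are in \cite[Proposition~5.2]{Kh}.

\begin{lemma}
\label{lem:Ups}
As $s\to0^+$,
\[
\Upsilon(s)=o\big(\ln\tfrac1s\big),\qquad
\ln\ln\tfrac1s=o\big(\Upsilon(s)\big),\qquad
\ln\tfrac{s}{\psi(s)}=o\big(\Upsilon(s)\big).
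\]
\end{lemma}

\begin{proof}
With respect to $x=\ln\frac1s$, the functions $\Upsilon(s)$, $\ln\ln\frac1s$ and
$\ln\frac s{\psi(s)}$ have derivatives
\[
\frac1{\ln\Lambda(s)},\qquad\frac1x\qquad\text{and}\qquad
\frac{s\psi'(s)}{\psi(s)}-1=\frac1{\Lambda(s)-1}.
\]
We know that $\Lambda(s)\to\infty$, and $\ln\Lambda(s)=o(x)$ by
Proposition~\ref{prop:RV} $(i)$. So the first derivative tends to $0$, and the other
two are negligible compared to it. In particular $\Upsilon(s)\to\infty$, and the three
claims follow by integration.
\end{proof}

\begin{lemma}
\label{lem:kn}
As $n\to\infty$, we have $k_n\sim\Upsilon(1/n)\sim\Upsilon(1/b_n)$.
\end{lemma}

\begin{proof}
Recall that $\ln(s_k/s_{k+1})=\ln\Lambda(s_k)\to\infty$. By Proposition~\ref{prop:RV}
$(i)$, it follows that $\ln\Lambda(r)\sim\ln\Lambda(s_k)$ uniformly over
$r\in[s_{k+1},s_k]$. Hence
\[
\Upsilon(s_{k+1})-\Upsilon(s_k)=\int_{s_{k+1}}^{s_k}\frac{\dd r}{r\ln\Lambda(r)}
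\sim\frac{\ln(s_k/s_{k+1})}{\ln\Lambda(s_k)}=1.
\]
Summing gives $\Upsilon(s_k)\sim k$, which is the tail estimate of
\cite[Proposition~1.4]{Kh}. Since $\psi(s)\leq s$, \eqref{eq:lip} and
Lemma~\ref{lem:Ups} show that $\Upsilon(\psi(s))\sim\Upsilon(s)$. Thus
$\Upsilon(p_k)\sim k$, and \eqref{eq:sandwich} yields $\Upsilon(1/n)\sim k_n$.

We turn to $b_n$. We have $b_n/n\to0$ because $a_n\to\infty$, and $W_n/n\to0$ by the
law of large numbers. So \eqref{eq:bn} forces $a_n=o(n)$. Set
$c_n=\E[\xi_1\I{\xi_1>n+1}]$. As soon as $1\leq a_n\leq n$,
\[
1\geq b_n/n=\E\big[(\xi_1-1)\I{\xi_1-1>a_n}\big]\geq c_n/2.
\]
The sequence $(c_n)$ is monotone, and
\[
\sum_{n\geq0}c_n(1-s)^n=\frac1s\sum_{k\geq1}k\mu(k)\big(1-(1-s)^{k-1}\big)
=\frac{\psi'(s)}s.
\]
So Proposition~\ref{prop:RV} $(iii)$ gives $c_n\sim\psi'(1/n)$, and
$\psi'(1/n)\geq n\psi(1/n)$ by \eqref{eq:convex}. Hence $b_n\to\infty$ and, for large
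$n$, \eqref{eq:lip} yields
\[
0\leq\Upsilon(1/n)-\Upsilon(1/b_n)\leq\log_2\frac n{b_n}
\leq\log_2\frac{3}{n\psi(1/n)}.
\]
The right-hand side is $o(\Upsilon(1/n))$ by Lemma~\ref{lem:Ups}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}

Lemmas~\ref{lem:Ups} and~\ref{lem:kn} give the last sentence of the theorem, so we may
normalize by $\Upsilon(1/n)$. They also show that $\ln\ln n=o(k_n)$. The convergence
under $\P(\,\cdot\mid\#\tau=n)$ then follows from Corollary~\ref{cor:window}.

For the other conditioning, fix $\varepsilon>0$ and $c>1$, and let
$E_n=\{|\HS(\tau)/\Upsilon(1/n)-1|>\varepsilon\}$. Then
\[
\P(E_n\mid\#\tau\geq n)\leq\frac{\P(\#\tau\geq cn)}{\P(\#\tau\geq n)}
+\max_{m}\P(E_n\mid\#\tau=m),
\]
where $m$ ranges over the integers of $[n,cn]$ with $\P(\#\tau=m)>0$. By
\eqref{eq:lip}, $\Upsilon(1/m)\sim\Upsilon(1/n)$ uniformly over this range, so the
maximum tends to $0$ by the first part of the proof. The ratio tends to $1/c$ by
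Lemma~\ref{lem:size} $(i)$. Letting $c\to\infty$ ends the proof.\qed

\section{Extensions and open questions}
\label{sec:open}

\begin{itemize}
\item[$(i)$] The proof of \eqref{eq:lower} applies to any family $\mathcal F$ of trees.
Let $p$ be the probability that $\tau$ belongs to $\mathcal F$ while none of its proper
subtrees does. Then the probability that $\tau$ has at least $n$ vertices and no
subtree in $\mathcal F$ is at most $(1-p)^n$.

\item[$(ii)$] The window $3\ln\ln n$ in Corollary~\ref{cor:window} is the price of
dividing by $\P(\#\tau=n)$, and we do not claim that it is optimal. The fluctuations
are known to be of constant order for uniform binary trees~\cite{DK} and for
$\psi(s)=s^\alpha/\alpha$ with $\alpha\in(1,2]$~\cite{Kh2}. We leave open whether
$\HS(\tau)-k_n$ is tight under $\P(\,\cdot\mid\#\tau=n)$ for every $\mu$ attracted to a
$1$-stable law.
\end{itemize}

\end{document}
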